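# Beurling–Ahlfors transforms of bounded functions and indicator functions of sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe, up to closure, all distribution functions of the Beurling–Ahlfors transform of the indicator function of a planar set. Three explicit conditions take the place of the Stein–Weiss formula. We also describe the distributions of the modulus of the transform of a bounded function and of the derivative of a quasiconformal map. Subject to a normalization, their monotone rearrangements fill the unit ball of BMO and a Gehring class on an interval, respectively. The construction uses an automatic concavity theorem, valid in every dimension, which settles a conjecture of Stolyarov, Vasyunin, and Zatitskii.

## 1. Introduction

### 1.1. Stein–Weiss formula and the Beurling–Ahlfors transform

Stein and Weiss [15] found that the Hilbert transform of the indicator of a set $E\subset\mathbb R$ has distribution function $2|E|/\sinh\pi t$. Stolyarov, Vasyunin, and Zatitskii [16] looked for a probabilistic version of this fact. For martingale transforms the distribution is no longer unique, and they showed that its extremal properties are governed by Bellman functions on BMO.

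We return from martingales to singular integrals. Let $S$ be the Beurling–Ahlfors transform, the Fourier multiplier on $\mathbb C$ with symbol $\bar\eta/\eta$. It is an isometry of $L^2$, and $S\bar\partial=\partial$. We ask two questions.

**Question 1: Which functions are distribution functions of $S\mathbf 1_E$?**

**Question 2: Which distributions can $|c+S\mu|$ have if $\mu$ is bounded, or if $|\mu|\le k|c+S\mu|$?**

The second condition in Question 2 describes quasiconformal maps. We answer both questions up to closure. For $0<|E|<\infty$, put
$$\lambda_E(t)=|E|^{-1}\,\big|\{x\in\mathbb C\mid |S\mathbf 1_E(x)|>t\}\big|.$$

**Theorem 1.1.1.** *A non-increasing function $\lambda\ge0$ on $(0,\infty)$ belongs to the closure of the set of all $\lambda_E$ in $L^1(t\,dt)$ if and only if, for every $a>0$,*
$$\int_0^\infty 2t\,\lambda(t)\,dt=1,\qquad \int_0^a t\,\lambda(t)\,dt\le a,\qquad \int_a^\infty(2t-2a-1)\,\lambda(t)\,dt\le0. \tag{1.1.1}$$

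**Corollary 1.1.2.** *For every $E$,*
$$\lambda_E(t)\le\begin{cases}2/t,&0<t\le 1/2,\\ t^{-2},&1/2\le t\le1,\\ e^{2-2t},&t\ge1.\end{cases}$$
*For $1<p<\infty$, the quantity $2^{p-1}|E|^{-1}\int|S\mathbf 1_E|^p$ lies between $\Gamma(p+1)$ and $p/(p-1)$. All these bounds are sharp for each $t$ and each $p$.*

### 1.2. Rearrangements of gradients

We write $\langle\varphi\rangle_I$ for the average over $I$ and omit $I=(0,1)$. The BMO seminorm is the quadratic one:
$$\|\varphi\|_{\rm BMO}^2=\sup_I\big(\langle\varphi^2\rangle_I-\langle\varphi\rangle_I^2\big).$$
The *rearrangement* of a real function on $E$ is the non-decreasing function on $(0,1)$ with the same distribution, the measure on $E$ being normalized.

Fix a function $\rho\colon[0,\infty)\to[0,\infty)$. We assume that $\rho$ is Lipschitz with constant $k<1$ and that
$$\gamma(r)=r^2-\rho(r)^2$$
is convex. The main examples are $\rho=1$ and $\rho(r)=kr$.

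**Definition 1.2.1.** A non-negative non-decreasing $\varphi\in L^2(0,1)$ is *admissible* if
$$\langle\gamma(\varphi)\rangle_I\le\langle\varphi\rangle_I^2\qquad\text{for every interval } I\subset(0,1). \tag{1.2.1}$$

**Theorem 1.2.2.** *Let $c\ge0$ and $0<|E|<\infty$. Consider the functions $\mu\in L^2(\mathbb C)$ that vanish outside $E$ and satisfy*
$$|\mu|\le\rho(|c+S\mu|)\quad\text{on } E. \tag{1.2.2}$$

1. *The rearrangement of $|c+S\mu|$ on $E$ is admissible.*
2. *If $E$ is the unit disc $\mathbb D$, the closure of the set of these rearrangements in $L^2(0,1)$ consists exactly of the admissible $\varphi$ with*
$$\langle\gamma(\varphi)\rangle\le c^2\le\langle\varphi\rangle^2. \tag{1.2.3}$$
*The closure does not change if equality is required in (1.2.2).*

**Corollary 1.2.3.** *If $|\mu|\le\mathbf 1_E$, then the rearrangements of $|c+S\mu|$ and of $\operatorname{Re}S\mu$ on $E$ have BMO seminorm at most $1$. For $E=\mathbb D$, the rearrangements of $\operatorname{Re}S\mu$ are $L^2$-dense in the set of non-decreasing functions of mean zero in the unit ball of BMO.*

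Let $\mathbb B(y_1,y_2)$ be the supremum of $\langle h(\zeta)\rangle$ over all $\zeta$ with $\langle\zeta\rangle=y_1$, $\langle\zeta^2\rangle=y_2$, and $\|\zeta\|_{\rm BMO}\le1$. Rearrangement does not increase this seminorm [17]. Hence, for every bounded continuous $h$,
$$\sup_{|\mu|\le\mathbf 1_{\mathbb D}}\big\langle h(y_1+\operatorname{Re}S\mu)\big\rangle_{\mathbb D}=\sup_{0\le\delta\le1}\mathbb B(y_1,y_1^2+\delta).$$
The function $\mathbb B$ is computed in [12] for regular $h$. No convexity of $h$ is needed.

Now take $\rho(r)=kr$ and $c=1$. The functions $1+S\mu$ are then the derivatives $\partial f$ of the principal maps, that is, of the quasiconformal maps with $|\bar\partial f|\le k\mathbf 1_{\mathbb D}|\partial f|$ and $f(x)=x+O(1/x)$ at infinity.

**Corollary 1.2.4.** *The $L^2$-closure of the set of rearrangements of $|\partial f|$ on $\mathbb D$, over all principal maps $f$, consists of the non-negative non-decreasing $\varphi$ such that*
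$$(1-k^2)\langle\varphi^2\rangle_I\le\langle\varphi\rangle_I^2\quad\text{for all } I,\qquad (1-k^2)\langle\varphi^2\rangle\le1\le\langle\varphi\rangle^2 .$$

So Gehring's inequality on an interval carries all the information about the distribution of $|\partial f|$. In particular, its sharp integrability exponent [8] is Astala's exponent $1+1/k$ [2].

### 1.3. Automatic concavity

A *tree* is a martingale with finitely many steps, each of which splits a point into two, possibly equal, points.

Let $C$ be a non-empty open convex set in a real normed space of dimension at least two. Let $\Omega_0\supset C$ be closed and convex, and put $\Omega=\Omega_0\setminus C$. Consider trees whose terminal values lie on $\partial\Omega_0$. Such a tree is an *$\Omega$-tree* if the segment of each splitting lies in $\Omega$. It is *subtangential* if each splitting takes place on a whole line that misses $C$. Lines tangent to $C$ are allowed.

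**Theorem 1.3.1.** *Every $\Omega$-tree has the same terminal distribution as some subtangential tree.*

**Corollary 1.3.2.** *Suppose each point of $\Omega$ lies on a chord of $\Omega_0$ that misses $C$. Let $h\colon\partial\Omega_0\to\mathbb R$ be arbitrary. The minimal majorant of $h$ that is concave on the segments of $\Omega$ whose lines miss $C$ is concave on all segments of $\Omega$. The value $+\infty$ is allowed.*

For a ring this is Conjecture 7.1.3 of [16], with tangent lines counted as subtangential. For the parabolic strip it is Fact 7.1.2 there, for which a geometric proof was requested.

Let $H_1,H_2$ be real Hilbert spaces. A *transform pair* is a tree $(z_n,w_n)$ in $H_1\times H_2$ with $|z_{n+1}-z_n|=|w_{n+1}-w_n|$. The next statement answers the vector-valued question in [16, §7.4] for such pairs.

**Corollary 1.3.3.** *Let $\dim H_2\ge2$ and let $h\colon H_1\to\mathbb R$. Let $B$ be the minimal locally concave function on $\{|z|^2\le y\le|z|^2+1\}$ with $B(z,|z|^2)\ge h(z)$. Then, for $|w|\le1$,*
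$$\sup\{\mathbb E\,h(z_\infty)\mid (z_0,w_0)=(z,w),\ |w_\infty|=1\}=B(z,|z|^2+1-|w|^2),$$
*where the supremum is over transform pairs.*

### 1.4. Earlier work

Our proofs use two known theorems. Identify a real $2\times2$ matrix $A$ with the pair $(z,w)$ such that $Ax=zx+w\bar x$. Then $\det A=|z|^2-|w|^2$, the operator norm is $|A|=|z|+|w|$, and $Df=(\partial f,\bar\partial f)$. The Burkholder–Šverák function is
$$L(A)=\det A\ \text{ if }|A|\le1,\qquad L(A)=2|z|-1\ \text{ if }|A|>1 .$$

**Theorem 1.4.1** ([1, Theorem 1]). *The function $L$ is quasiconvex. In particular, $\int_{\mathbb C}\big(L(A+D\phi)-L(A)\big)\ge0$ for every $A$ and every compactly supported Lipschitz $\phi$.*

**Theorem 1.4.2** ([16, Theorems 1.2.4 and 1.3.4]). *Let $h$ be continuous and bounded from below. Let $G\colon\mathbb R\times[-1,1]\to\mathbb R$ be concave along the directions $(1,\pm1)$, and let $G(z,\pm1)\ge h(z)$. Then $G(z,0)\ge\mathbb B(z,z^2+1)$.*

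Theorem 1.4.1 gave $\|S\|_p=p-1$ for $p\ge2$, which was Iwaniec's conjecture. Its restriction to symmetric matrices is due to Guerra [11]. The weak type $(1,1)$ constant of $S$ is found in [11] for real functions and in [7] in general. Sharp bounds for particular functionals of $S\mu$ and of quasiconformal gradients go back to [2, 5, 10]; see [6] for martingale versions.

The necessity of (1.1.1) is a short consequence of Theorem 1.4.1. The necessity part of Theorem 1.2.2 needs one more inequality, Proposition 3.1.2. The main point of this paper is sufficiency: there are no further restrictions, so every functional of the distribution is covered at once.

Realizing martingales by fine oscillations is the standard laminate construction; see [4]. Inverting the map is a familiar device for homeomorphisms [3], and we extend it to non-injective maps. Dobronravov [9] proved a statement related to Theorem 1.3.1: one-dimensional extremal sets of a minimal locally concave function approach the free boundary only tangentially.

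### 1.5. Plan of the paper

Section 2 proves the results of Subsection 1.3 and converts transform pairs into functions on the plane. Section 3 proves the necessity parts of both main theorems. Sufficiency is proved in Section 4 for Theorem 1.2.2 and in Section 5 for Theorem 1.1.1. Section 6 lists what remains open.

## 2. Trees

### 2.1. Proof of Theorem 1.3.1

Let $\mathcal T$ be the set of terminal distributions of subtangential trees, and let $b(\sigma)$ denote the barycenter of $\sigma$. The set $\mathcal T$ contains the Dirac masses on $\partial\Omega_0$. It also has the following property.

$(*)$ If finitely many elements of $\mathcal T$ have barycenters on a line or hyperplane that misses $C$, then their convex combinations lie in $\mathcal T$.

By induction on the depth of an $\Omega$-tree, it suffices to prove the following. Suppose $\sigma_0,\sigma_1\in\mathcal T$ have barycenters $b_0,b_1$, and $[b_0,b_1]$ misses $C$. Then $\sigma=(1-\theta)\sigma_0+\theta\sigma_1\in\mathcal T$ for $0<\theta<1$.

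By $(*)$ we may assume that $b_0\ne b_1$ and that the line through these points meets $C$, say beyond $b_0$. Choose a continuous affine function $\ell$ with $\ell(b(\sigma))=0$ and $\ell<0$ on $C$. Then $\ell(b_0)<0<\ell(b_1)$.

Consider the open convex cone
$$\Gamma=\{b_1+t(q-b_1)\mid q\in C,\ t>0\}.$$
Let $\Gamma_-$ and $\Gamma_+$ be its open subsets corresponding to $t<1$ and $t>1$. They cover $\Gamma\setminus C$, and by convexity of $C$ they do not intersect outside $C$. Also $\Gamma_-\subset\operatorname{int}\Omega_0$. Put $O=\Gamma\cap\{\ell<0\}$. This set is open and convex, and $b_0\in O\cap\Gamma_-$.

*Claim. Every $\tau\in\mathcal T$ with $b(\tau)\in O\cap\Gamma_-$ is a convex combination of elements of $\mathcal T$ with barycenters on $\partial O$.*

We use induction on the depth of the tree. The point $b(\tau)$ is not on $\partial\Omega_0$, so there is a first splitting. It writes $\tau$ as a mixture of $\tau',\tau''\in\mathcal T$, and the segment $\Delta=[b(\tau'),b(\tau'')]$ lies on a line missing $C$. By $(*)$, all mixtures of $\tau'$ and $\tau''$ belong to $\mathcal T$.

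The set $\Delta\cap O$ is a connected subset of $\Gamma\setminus C$, so it lies in $\Gamma_-$. Write $\tau$ as a combination of the two mixtures whose barycenters are the endpoints of $\Delta\cap O$. Either such an endpoint lies on $\partial O$, or the mixture is $\tau'$ or $\tau''$ and the induction hypothesis applies to it. The claim follows.

Thus $\sigma_0=\sum p_i\tau_i$ with $\tau_i\in\mathcal T$ and $y_i=b(\tau_i)\in\partial O$. Put
$$\kappa_i=-\frac{\ell(y_i)}{\ell(b_1)}\ge0,\qquad \tilde\tau_i=\frac{\tau_i+\kappa_i\sigma_1}{1+\kappa_i}.$$
If $\kappa_i>0$, then $y_i\notin\Gamma$, so the ray from $b_1$ through $y_i$ misses $C$. The opposite ray misses $C$ because $\ell>0$ on it. Hence $\tilde\tau_i\in\mathcal T$ for all $i$, and $\ell(b(\tilde\tau_i))=0$.

Finally, $\sum p_i\kappa_i=-\ell(b_0)/\ell(b_1)=\theta/(1-\theta)$. Therefore
$$\sigma=(1-\theta)\sum p_i(1+\kappa_i)\tilde\tau_i.$$
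The hyperplane $\{\ell=0\}$ misses $C$, so $\sigma\in\mathcal T$ by $(*)$. ∎

*Proof of Corollary 1.3.2.* Take the supremum of the terminal expectation of $h$ over the $\Omega$-trees starting at a given point. Joining two trees shows that this function is locally concave. By Jensen's inequality, every locally concave majorant of $h$ dominates it. So it is the minimal one. The same argument applies to subtangential trees and subtangential concavity. By Theorem 1.3.1 the two suprema coincide. ∎

### 2.2. Subtangential trees and transform pairs

Let $\pi(z,w)=(z,|z|^2-|w|^2)$ and $C=\{(z,y)\mid y>|z|^2\}$.

**Lemma 2.2.1.** *The map $\pi$ takes a transform pair to a tree whose splitting lines miss $C$. If $\dim H_2\ge2$, every such tree starting at $\pi(z,w)$ is the image of a transform pair starting at $(z,w)$.*

*Proof.* If $|u|=|v|$, then $\pi$ is affine on the line $(z+tu,w+tv)$, and its values are never in $C$.

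Conversely, suppose the line through $\pi(z,w)$ with direction $(u,s)$ misses $C$. Then
$$|w|^2+t(2z\cdot u-s)+t^2|u|^2\ge0\quad\text{for all } t,$$
so $|2z\cdot u-s|\le2|w||u|$. Since $\dim H_2\ge2$, there is $v$ with $|v|=|u|$ and $2w\cdot v=2z\cdot u-s$. The line $(z+tu,w+tv)$ is mapped affinely onto the given line. Lift the splittings one by one. ∎

Corollary 1.3.3 follows from this lemma and the proof of Corollary 1.3.2, after shifting $y$ by $1$. We also note that $|z_n|^2-|w_n|^2$ is a martingale for every transform pair.

### 2.3. From transform pairs to the plane

From now on, transform pairs take values in $\mathbb C\times\mathbb C$. Multiplying $z_n$ and $w_n$ by two unimodular constants preserves this class.

**Lemma 2.3.1.** *Let a transform pair start at $(z_0,w_0)$, and let $0<|D|<\infty$ and $\varepsilon>0$. There is a function $(Z,W)$ on $D$ whose normalized distribution is the terminal distribution of the pair, and such that*
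$$\big\|S\big((W-w_0)\mathbf 1_D\big)-(Z-z_0)\mathbf 1_D\big\|_{L^2(\mathbb C)}<\varepsilon .$$

*Proof.* We perform the splittings one at a time; the errors add. It suffices to show the following. Given a set $U$ of finite measure, $\theta\in(0,1)$, and $|\omega|=1$, there is $V\subset U$ with $|V|=\theta|U|$ such that $\|(S-\omega)(\mathbf 1_V-\theta\mathbf 1_U)\|_2$ is as small as we wish.

Choose $\eta$ with $\bar\eta/\eta=\omega$. Let $\chi$ be $1$-periodic and equal to $\mathbf 1_{[0,\theta)}-\theta$ on $[0,1)$. For each integer $n\ne0$, Plancherel's theorem and dominated convergence give
$$\|(S-\omega)(\mathbf 1_Ue^{2\pi inNx\cdot\eta})\|_2\to0\qquad(N\to\infty).$$
For bounded periodic $\tau$ we also have $\|\mathbf 1_U\tau(Nx\cdot\eta)\|_2^2\to|U|\langle|\tau|^2\rangle$. Approximating $\chi$ by its Fourier sums, we obtain $\|(S-\omega)(\mathbf 1_U\chi(Nx\cdot\eta))\|_2\to0$.

The function $\mathbf 1_U\chi(Nx\cdot\eta)$ equals $\mathbf 1_V-\theta\mathbf 1_U$, where $|V|\to\theta|U|$. It remains to change $V$ on a set of small measure. ∎

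## 3. Necessary conditions

### 3.1. Two integral inequalities

For $R>0$, put
$$J_R=(|z|-R)^2-|w|^2,\qquad P_R=J_R\,\mathbf 1_{\{|z|+|w|>R\}},\qquad Q_R=J_R\,\mathbf 1_{\{|z|-|w|<R\}} .$$
These functions are continuous and have quadratic growth.

**Proposition 3.1.1.** *If $|z_0|+|w_0|<R$ and $\mu\in L^2$, then $\int_{\mathbb C}P_R(z_0+S\mu,\,w_0+\mu)\le0$.*

*Proof.* We have $P_R(A)=\det A-R^2L(A/R)$. Since the determinant is a null Lagrangian, Theorem 1.4.1 gives the inequality for $\mu=\bar\partial\phi$ with $\phi\in C_c^\infty$. Such $\mu$ are dense in $L^2$. The integral is continuous on $L^2$ because $P_R$ vanishes near $(z_0,w_0)$. ∎

**Proposition 3.1.2.** *If $0<R<c$ and $\mu\in L^2$, then $\int_{\mathbb C}Q_R(c+S\mu,\,\mu)\le0$.*

*Proof.* By scaling, let $R=1$. By density, as above, it suffices to treat $f(x)=cx+\phi(x)$, where $\phi$ is compactly supported and piecewise affine on a finite triangulation. After a small perturbation of the values at the vertices, $\det Df\ne0$ on every triangle.

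Put $F=1+\det-\,Q_1$ and $\Lambda=1+L$. Write $B_+$ for the first component of a matrix $B=(z,w)$. For invertible $A=(z,w)$ we have $A^{-1}=(\bar z,-w)/\det A$. Therefore
$$\frac{F(A)}{|\det A|}=\begin{cases}\Lambda(A^{-1}),&\det A>0,\\ 2|(A^{-1})_+|,&\det A<0.\end{cases} \tag{3.1.1}$$
Directly from the definition of $L$,
$$2|B_+|\le\Lambda(B)\le\max(2,\,2|B_+|),\qquad \Lambda(B)\ge1\ \text{ if }\det B>0. \tag{3.1.2}$$

The map $f$ need not be injective. As a substitute for its inverse we use
$$g(y)=\sum_{x\in f^{-1}(y)}\epsilon(x)\,x,\qquad \epsilon=\operatorname{sign}\det Df .$$
For a test function $\psi$, the area formula and the identity $\operatorname{div}\operatorname{cof}Df=0$ give
$$\int g_i\,\partial_j\psi\,dy=\int x_i\,(\partial_j\psi)(f)\det Df\,dx=-\int\psi(f)\,\big((Df)^{-1}\big)_{ij}\det Df\,dx .$$
Hence $Dg(y)=\sum_{x\in f^{-1}(y)}\epsilon(x)(Df(x))^{-1}$. So $g$ is Lipschitz, and $g(y)=y/c$ for large $y$.

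We claim that for almost every $y$,
$$\Lambda(Dg(y))\le\sum_{x\in f^{-1}(y)}\frac{F(Df(x))}{|\det Df(x)|}. \tag{3.1.3}$$
The degree of $f$ is one. If $y$ has a single preimage, then $\epsilon=1$ there, and (3.1.3) is an equality by (3.1.1). Otherwise at least two preimages have $\epsilon=1$. By (3.1.1) and (3.1.2), the sum is then at least $2$. It is also at least $\sum2|((Df)^{-1})_+|\ge2|(Dg)_+|$. Now (3.1.3) follows from the upper bound in (3.1.2).

Let $D$ be a large disc centered at the origin, so that $f^{-1}(cD)=D$. The area formula, (3.1.3), and Theorem 1.4.1 yield
$$\int_DF(Df)\ge\int_{cD}\Lambda(Dg)\ge c^2|D|\,\Lambda(c^{-1},0)=(c^2+1)|D|=\int_D(1+\det Df).$$
This says that $\int Q_1(Df)\le0$. ∎

### 3.2. A criterion of admissibility

The functions $p(r)=r+\rho(r)$ and $q(r)=r-\rho(r)$ are strictly increasing. Put
$$j_R(r)=(r-R)^2-\rho(r)^2=(p(r)-R)(q(r)-R),$$
$$U(R)=\int_{\{p(\varphi)>R\}}j_R(\varphi),\qquad V(R)=\int_{\{q(\varphi)<R\}}j_R(\varphi).$$

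**Lemma 3.2.1.** *Let $\varphi\in L^2(0,1)$ be non-negative and non-decreasing.*

1. *Suppose that for some $c\ge0$ we have $\int_0^1 j_c(\varphi)\le0$, $U\le0$ on $(c,\infty)$, and $V\le0$ on $(0,c)$. Then $\varphi$ is admissible.*
2. *If $\varphi$ is admissible and $m=\langle\varphi\rangle$, then $U\le0$ on $(m,\infty)$ and $V\le0$ on $(-\infty,m)$.*

*Proof.* Both parts use the identity
$$\langle j_R(\varphi)\rangle_I=\langle\gamma(\varphi)\rangle_I-\langle\varphi\rangle_I^2+(\langle\varphi\rangle_I-R)^2. \tag{3.2.1}$$

1) Call $I$ *bad* if (1.2.1) fails on it. Then $\int_Ij_R(\varphi)>0$ for every $R$. In particular, $(0,1)$ is not bad.

Suppose $(t,1)$ is bad, and take $R=\max(c,p(\varphi(t)))$. Then $j_R(\varphi)\ge0$ on $(0,t)$. If $R=c$, we get $\int_0^1j_c(\varphi)>0$. If $R>c$, then $U(R)=\int_t^1j_R(\varphi)>0$. Both conclusions contradict the assumptions.

Suppose $(0,t)$ is bad. Then $q(\varphi(t))>0$, since otherwise $\gamma(\varphi)=p(\varphi)q(\varphi)\le0$ on $(0,t)$. The previous argument works with $R=\min(c,q(\varphi(t)))$ and $V$ in place of $U$.

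The reduction to these two cases is standard; compare [13]. Let $I=(s,t)$ be bad, so that $\varphi$ is not constant on $I$. Enlarge $I$, keeping the average of $\varphi$ fixed, to an interval $I'$ that reaches $0$ or $1$. Let $\ell$ be the affine function that equals $\gamma$ at $\varphi(s+)$ and $\varphi(t-)$. By convexity, $\gamma(\varphi)\le\ell(\varphi)$ on $I$ and $\gamma(\varphi)\ge\ell(\varphi)$ outside $I$. Hence $\langle\gamma(\varphi)\rangle_{I'}\ge\langle\gamma(\varphi)\rangle_I$. So $I'$ is bad, which is impossible.

2) Let $R>m$. If $\varphi\le R$ everywhere, the integrand of $U(R)$ is non-positive. Otherwise there is an interval $I=(t,1)$ with $\langle\varphi\rangle_I=R$, and $\int_Ij_R(\varphi)\le0$ by (3.2.1).

At points of $I$ with $p(\varphi)\le R$ we have $j_R(\varphi)\ge0$. At points outside $I$ with $p(\varphi)>R$ we have $\varphi\le R$, and so $j_R(\varphi)\le0$. Thus $U(R)\le\int_Ij_R(\varphi)\le0$. The argument for $V$ is symmetric. ∎

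### 3.3. Necessity in the main theorems

*Theorem 1.2.2.* Let $z=c+S\mu$ and $r=|z|$. On $E$, the inequality $|\mu|\le\rho(r)$ gives
$$P_R(z,\mu)\ge j_R(r)\mathbf 1_{\{p(r)>R\}},\qquad Q_R(z,\mu)\ge j_R(r)\mathbf 1_{\{q(r)<R\}}.$$
Indeed, $J_R\ge j_R(r)$. If $r+|\mu|\le R<p(r)$ or $q(r)<R\le r-|\mu|$, then $j_R(r)\le0$.

Outside $E$ we have $\mu=0$, so $P_R\ge0$ and $Q_R\ge0$ there. Propositions 3.1.1 and 3.1.2 now give $U\le0$ on $(c,\infty)$ and $V\le0$ on $(0,c)$ for the rearrangement of $r$. Moreover,
$$\int_Ej_c(r)\le\int_E\big(|S\mu|^2-|\mu|^2\big)\le0 .$$
Lemma 3.2.1 proves assertion 1.

Let $E=\mathbb D$. Since $S\mathbf 1_{\mathbb D}=0$ on $\mathbb D$, we have $\int_{\mathbb D}S\mu=\int\mu\,S\mathbf 1_{\mathbb D}=0$. Hence $\langle r\rangle_{\mathbb D}\ge c$ and
$$\langle\gamma(r)\rangle_{\mathbb D}\le\langle|z|^2-|\mu|^2\rangle_{\mathbb D}\le c^2.$$
Conditions (1.2.1) and (1.2.3) are preserved under $L^2$ limits.

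*Theorem 1.1.1.* Let $|E|=1$ and $r=|S\mathbf 1_E|$. The three conditions in (1.1.1) read
$$\int r^2=1,\qquad M(a):=\int\min(r,a)^2\le2a,\qquad \int(r-a)_+^2\le\int(r-a)_+. \tag{3.3.1}$$
The first is the isometry of $S$. The third is Proposition 3.1.1 with $\mu=\mathbf 1_E$, $z_0=0$, $w_0=-\frac12$, and $R=a+\frac12$.

For the second we may assume $a<1$. Apply Proposition 3.1.1 with $z_0=w_0=0$, $R=a$, and $\mu=\overline{S\mathbf 1_E}$, for which $S\mu=\mathbf 1_E$. We get
$$\int_E\big((1-a)^2-r^2\big)+\int_{\mathbb C\setminus E}\big(\min(r,a)^2-r^2\big)\le0 .$$
Hence $\int_{\mathbb C\setminus E}\min(r,a)^2\le2a-a^2$. The integral of $\min(r,a)^2$ over $E$ is at most $a^2$. Finally, (1.1.1) is preserved under limits in $L^1(t\,dt)$. ∎

## 4. Sufficiency in Theorem 1.2.2

### 4.1. From step functions to trees

The next lemma is a finite form of the splitting lemma in [14].

**Lemma 4.1.1.** *Let $\Phi\colon(0,1)\to\partial\Omega_0$ be a step function with $\langle\Phi\rangle_I\notin C$ for all intervals $I$. Then its distribution is the terminal distribution of an $\Omega$-tree.*

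*Proof.* We use induction on the number of steps. Put $b=\langle\Phi\rangle$, $b_-(t)=\langle\Phi\rangle_{(0,t)}$, and $b_+(t)=\langle\Phi\rangle_{(t,1)}$. The sets
$$T_\pm=\{t\mid[b,b_\pm(t)]\cap C\ne\emptyset\}$$
are open. They are disjoint, because $C$ is convex and $b\notin C$.

Let $t_1\le t_2$ be the first and the last jump of $\Phi$. The segment $[b,b_+(t_1)]$ consists of the averages $b_+(t)$ with $0\le t\le t_1$. Hence $t_1\notin T_+$, and similarly $t_2\notin T_-$. By connectedness, some $t\in[t_1,t_2]$ belongs to neither set. Split $(0,1)$ at this point. The segment $[b_-(t),b_+(t)]$ misses $C$, and both parts have fewer steps. ∎

### 4.2. Construction of $\mu$

Let $\varphi$ be admissible and satisfy (1.2.3). Restrict it to a compact subinterval of $(0,1)$, rescale to $(0,1)$, and approximate uniformly by a step function. This gives non-negative non-decreasing step functions $\varphi_n\to\varphi$ in $L^2$ and positive numbers $\varepsilon_n\to0$ such that
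$$\langle\gamma(\varphi_n)\rangle_I-\varepsilon_n\le\langle\varphi_n\rangle_I^2\quad\text{for all } I .$$
Put $m_n=\langle\varphi_n\rangle$ and $y_n=\langle\gamma(\varphi_n)\rangle-\varepsilon_n$. By (1.2.3) we can choose $c_n\ge0$ with $y_n\le c_n^2\le m_n^2$ and $c_n\to c$.

Let $C=\{(r,y)\mid y>r^2\}$. For $r_0\ge0$, the right derivative $s$ of $\rho^2$ at $r_0$ satisfies $|s|\le2\rho(r_0)$. The line $y=\gamma(r_0)+(2r_0-s)(r-r_0)$ supports the graph of $\gamma$. It lies below $C$, because on it
$$r^2-y=(r-r_0)^2+s(r-r_0)+\rho(r_0)^2\ge0.$$
Lower all these lines by $\varepsilon_n$, and let $\Omega_0$ be the intersection of the closed half-planes above them. Then $C\subset\Omega_0$, and the graph of $\gamma-\varepsilon_n$ lies on $\partial\Omega_0$.

Apply Lemma 4.1.1 to $\Phi=(\varphi_n,\gamma(\varphi_n)-\varepsilon_n)$. Then apply Theorem 1.3.1, and Lemma 2.2.1 with $H_1=\mathbb R$ and $H_2=\mathbb C$. We obtain a transform pair that starts at $(m_n,\sqrt{m_n^2-y_n})$. Its terminal value $z_\infty$ is distributed as $\varphi_n$, and
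$$|w_\infty|^2=\rho(|z_\infty|)^2+\varepsilon_n. \tag{4.2.1}$$

To move the starting point, put $d=\sqrt{m_n^2-c_n^2}$ and $w_0=\sqrt{c_n^2-y_n}$. Split $(c_n,w_0)$ into the two points $(c_n\pm id,\,w_0\pm id)$. At both of them $|z|=m_n$ and $|w|^2=m_n^2-y_n$, so we may continue with rotated copies of our pair. The new pair starts at $(c_n,w_0)$ and satisfies (4.2.1), and $|z_\infty|$ is distributed as $\varphi_n$.

Use Lemma 2.3.1 with $D=\mathbb D$, and extend the resulting function $W_n$ by zero. Since $S\mathbf 1_{\mathbb D}=0$ on $\mathbb D$, we can arrange that
$$\|c+SW_n-Z_n\|_{L^2(\mathbb D)}\to0 .$$

It remains to satisfy (1.2.2) exactly. The map
$$\mathcal A_n\mu=\frac{W_n}{|W_n|}\,\rho(|c+S\mu|)$$
is a contraction of $L^2(\mathbb D)$ with constant $k$. By (4.2.1), $\|\mathcal A_nW_n-W_n\|_2\to0$. Hence its fixed point $\mu_n$ satisfies $\|\mu_n-W_n\|_2\to0$, and $\mu_n$ gives equality in (1.2.2).

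Rearrangement does not increase $L^2$ distances. So the rearrangements of $|c+S\mu_n|$ converge to $\varphi$. This completes the proof of Theorem 1.2.2, and Corollary 1.2.4 is a special case. ∎

*Proof of Corollary 1.2.3.* For $\rho=1$, condition (1.2.1) means $\|\varphi\|_{\rm BMO}\le1$. As $c\to\infty$, we have $|c+S\mu|-c\to\operatorname{Re}S\mu$ in $L^2(E)$. This proves the first assertion.

For the second, it suffices to approximate a bounded $\zeta$ of mean zero. Apply the construction above to $\varphi=c+\zeta$ with $c=\sup|\zeta|$ and $c_n=m_n$. Then $d=0$, so $Z_n$ is real and has the distribution of $\varphi_n$. ∎

## 5. Sufficiency in Theorem 1.1.1

### 5.1. Removing an atom

Now $w_n$ must be real, and Lemma 2.2.1 is not available. We use the following elementary step instead.

Let $z\in\mathbb C$, $w,b\in\mathbb R$, and $\xi\ge0$, and suppose that
$$\big|\,\xi-|w-b|\,\big|\le|z|\le\xi+|w-b|. \tag{5.1.1}$$
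Then there is $z'$ with $|z'|=\xi$ and $|z-z'|=|w-b|$. So a transform pair at $(z,w)$ can jump to $(z',b)$ with any prescribed probability less than one. Otherwise it moves along the same line in the opposite direction. We call this *removing the atom $\xi$ to the level $b$*.

### 5.2. Pairs that start on the midline

Let $\sigma$ be a finitely supported probability measure on $(0,\infty)$ with $\int\xi^2d\sigma\ge1$. Denote its smallest atom by $\xi_\sigma$, and put
$$c_\sigma=\Big(\int\xi^2\,d\sigma-1\Big)^{1/2}.$$
By $\|\sigma\|_{\rm BMO}$ we mean the seminorm of the non-decreasing function on $(0,1)$ with distribution $\sigma$.

**Proposition 5.2.1.** *Let $\|\sigma\|_{\rm BMO}\le1$ and $c_\sigma+\xi_\sigma>1$. Then $\sigma$ is a weak limit of distributions of $|z_\infty|$ for transform pairs that start at $(c_\sigma,0)$, have real $w_n$, and end with $w_\infty=\pm1$.*

*Proof.* Fix a bounded Lipschitz function $h$ on $[0,\infty)$. For $|w|\le1$, let $G(z,w)$ be the supremum of $\mathbb E\,h(|z_\infty|)$ over such pairs starting at $(z,w)$. This function is radial and Lipschitz in $z$. It is concave along every line with direction $(u,1)$, $|u|=1$.

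The set of distributions in question is convex. By the Hahn–Banach theorem, it suffices to show that
$$\Delta(\sigma):=\int h\,d\sigma-G(c_\sigma,0)\le0 .$$

Let $X$ be the support of the given measure. Choose $\delta>0$ such that $\delta<2\min X$ and the given measure satisfies $c_\sigma+\xi_\sigma\ge1+\delta$. Let $\mathcal M$ be the set of probability measures on $X$ that satisfy this inequality and have BMO seminorm at most $1$. Since $\xi_\sigma$ is upper semicontinuous, $\mathcal M$ is compact. Suppose that the maximum of $\Delta$ on $\mathcal M$ is positive, and from now on let $\sigma$ be a maximizer. Write $c=c_\sigma$ and $m=\int\xi\,d\sigma$.

The variance of $\sigma$ equals $1+c^2-m^2$, so $m\ge c$. If $m=c$, Theorem 1.4.2, applied to $G$ with real $z$, gives $\Delta(\sigma)\le0$. Hence $m>c$. Also $c>0$, since $c=0$ would imply $\xi_\sigma\le1$.

We will find an atom $\xi$ such that
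$$|\xi-1|<c<\xi+1\qquad\text{and}\qquad\sigma'=\frac{\sigma-\varepsilon\delta_\xi}{1-\varepsilon}\in\mathcal M\ \text{ for small }\varepsilon>0. \tag{5.2.1}$$

This leads to a contradiction. Starting at $(c,0)$, remove the atom $\xi$ to the level $1$ and then to the level $-1$, each time with unconditional probability $\varepsilon/2$. Both steps satisfy (5.1.1) for small $\varepsilon$, because the inequalities in (5.2.1) are strict. The remaining point has $w=0$. Since $|z_n|^2-w_n^2$ is a martingale, it has $|z|=c_{\sigma'}$. Therefore
$$G(c,0)\ge\varepsilon h(\xi)+(1-\varepsilon)G(c_{\sigma'},0).$$
This means $\Delta(\sigma)\le(1-\varepsilon)\Delta(\sigma')$, which is impossible for a positive maximum.

**Case $c<\xi_\sigma+1$.** Take $\xi=\xi_\sigma$. We have $1-\xi<c$, and $\xi^2\le c^2+1$ gives $\xi-1<c$. Removing mass from the smallest atom does not decrease $c_\sigma$ and does not increase the BMO seminorm. So (5.2.1) holds.

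**Case $c\ge\xi_\sigma+1$.** Here $c>1$ and $c+\xi_\sigma>1+\delta$. It suffices to find an atom with $|\xi-c|<1$ whose small decrease keeps the BMO seminorm at most $1$.

We use Lemma 3.2.1 with $\rho=1$, so that $j_R(\xi)=(\xi-R)^2-1$. The functions $U$ and $V$ are continuous and do not exceed
$$\int j_R\,d\sigma=R^2-2Rm+c^2,$$
which is negative for $c\le R\le m$. Let $R_+$ be the smallest zero of $U$ on $[m,\infty)$, and let $R_-$ be the largest zero of $V$ on $(-\infty,m]$. Then $R_-<c<m<R_+$. Put
$$X_+=\{\xi>R_+-1\},\qquad X_-=\{\xi<R_-+1\}.$$

Just to the right of $R_+$ we have $U(R)=\int_{X_+}j_R\,d\sigma\le0$, with equality at $R_+$. Differentiating, we get $\int_{X_+}(\xi-R_+)\,d\sigma\ge0$. The identity
$$j_c(\xi)=j_R(\xi)+2(R-c)(\xi-R)+(R-c)^2$$
with $R=R_+$ now gives $\int_{X_+}j_c\,d\sigma\ge0$. In the same way, $\int_{X_-}j_c\,d\sigma\ge0$.

On $X_+\cap X_-$ we have $j_c<0$. Hence $\int_{X_+\cup X_-}j_c\,d\sigma\ge0$. Since $\int j_c\,d\sigma<0$, there is an atom $\xi\notin X_+\cup X_-$ with $j_c(\xi)<0$, that is, with $|\xi-c|<1$.

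Subtract $\varepsilon\delta_\xi$ from $\sigma$. This does not change $U$ on $[R_+,\infty)$. Choose a short interval $[R_+-\kappa,R_+]$ whose interior contains no point of $X+1$. For small $\varepsilon$, the new $U$ is still negative on $[m,R_+-\kappa]$. On the short interval it is a convex quadratic polynomial, negative at the left end and zero at the right end. So the new $U$ is non-positive on $[m,\infty)$.

Similarly, the new $V$ is non-positive on $(-\infty,m]$, and the integral of $j_m$ stays negative. Lemma 3.2.1, applied with $m$ in place of $c$, gives $\|\sigma'\|_{\rm BMO}\le1$. This proves (5.2.1). ∎

### 5.3. Construction of the set

Let $\lambda$ satisfy (1.1.1), and let $r$ be the non-increasing function on $(0,\infty)$ with distribution function $\lambda$. It satisfies (3.3.1).

**Discretization.** First replace $\lambda$ by $(1-\varepsilon)\lambda+\varepsilon\mathbf 1_{(0,1)}$. This preserves (1.1.1) and gives $M(a)\le(2-\varepsilon)a$.

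Next, $\|r\|_{{\rm BMO}(0,T)}\le\frac12$ for every $T$. To see this, apply Lemma 3.2.1 to the rearrangement of $r$ on $(0,T)$, with $\rho=\frac12$ and $c=r(T)+\frac12$. The conditions on $j_c$ and $U$ are the third inequality in (3.3.1), extended to $a=0$ by continuity if $r(T)=0$. The integrand of $V(R)$ is non-positive for $R<c$.

Now replace $r$ by $\kappa r(\kappa^2\,\cdot)$ with $\kappa<1$ close to $1$. This keeps $\int r^2=1$, makes the BMO seminorm at most $\kappa/2$, and gives $M(a)\le(2-\varepsilon)a/\kappa$. Both constraints now have slack.

Restrict $r$ to a long interval $(0,T)$ and truncate it at height $T$. Round its values up to positive multiples of a small $\delta$. The rounding adds at most $\delta$ to the seminorm and at most $2\delta Ta$ to $M(a)$. Finally, dilate slightly to restore $\int r^2=1$.

All these changes can be made arbitrarily small in $L^2$. We may therefore assume that the distribution of $r$ is a finitely supported measure $\nu$ on $(0,\infty)$ of mass $N_0\ge2$, with
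$$\int\xi^2d\nu=1,\qquad M(a)<2a\ \text{ for all } a>0,\qquad\|r\|_{{\rm BMO}(0,N_0)}\le\tfrac12 .$$

**Reaching the midline.** Start at $z_0=w_0=1/N_0$. Remove the atoms of $\nu$ to the level $0$ in increasing order, with probabilities given by $\nu/N_0$. Stop when the remaining mass equals $2$; the last atom may be removed only in part.

We check that each step is allowed. Suppose the remaining measure $\nu'$ has mass $N$, and let $\beta=\int\xi^2\,d(\nu-\nu')$. Since $w_n$ and $|z_n|^2-w_n^2$ are martingales, the current point satisfies
$$w=1/N,\qquad |z|^2=w^2-\beta w\le w^2 .$$
If $\xi$ is the smallest atom of $\nu'$, then $M(\xi)=N\xi^2+\beta$. Hence
$$(\xi-w)^2-|z|^2=w\big(M(\xi)-2\xi\big)<0. \tag{5.3.1}$$
So (5.1.1) holds with $b=0$.

At the end $w=\frac12$. Pass to the variables $(2z,2w-1)$, and let $\sigma$ be the image of $\nu'/2$ under $\xi\mapsto2\xi$. Then $\|\sigma\|_{\rm BMO}\le1$ and $c_\sigma=2|z|$. Inequality (5.3.1) gives $c_\sigma+\xi_\sigma>1$. We may therefore continue by Proposition 5.2.1.

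In the original variables we obtain transform pairs that start at $(1/N_0,1/N_0)$ and end with $w_\infty\in\{0,1\}$. The distributions of $|z_\infty|$ converge weakly to $\nu/N_0$.

**Passing to the plane.** Let $D$ be a rectangle of area $N_0$ that is very thin in the real direction. The Fourier transform of $\mathbf 1_D$ is concentrated near the real axis, where the symbol of $S$ equals $1$. So $\|S\mathbf 1_D-\mathbf 1_D\|_2$ is as small as we wish.

Apply Lemma 2.3.1 on $D$. The function $W$ is the indicator of a set $E\subset D$ with $|E|=N_0w_0=1$. Since $z_0=w_0$, the function
$$S\mathbf 1_E=w_0S\mathbf 1_D+S\big((W-w_0)\mathbf 1_D\big)$$
is arbitrarily close to $Z\mathbf 1_D$ in $L^2(\mathbb C)$.

We thus obtain sets $E_n$ with $\lambda_{E_n}\to\lambda$ at all continuity points of $\lambda$. These functions all have the same integral against $t\,dt$. By Scheffé's lemma, the convergence holds in $L^1(t\,dt)$. This completes the proof of Theorem 1.1.1. ∎

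### 5.4. Proof of Corollary 1.1.2

Let $|E|=1$, $r=|S\mathbf 1_E|$, and $T(a)=\int(r-a)_+^2$. By (3.3.1), $T(0)=1$ and $T'\le-2T$. Hence
$$T(a)\le e^{-2a},\qquad M(a)\le\min(2a,1). \tag{5.4.1}$$
The pointwise bounds follow from $t^2\lambda_E(t)\le M(t)$ and, for $t\ge1$, from $\lambda_E(t)\le T(t-1)$.

The following functions of $s$ satisfy (1.1.1) and attain these bounds as $s\uparrow t$:

- $\frac2t\mathbf 1_{(0,t)}+\frac1s\mathbf 1_{[t,1/2)}$ for $t\le\frac12$;
- $t^{-2}\mathbf 1_{(0,t)}$ for $\frac12\le t\le1$;
- $2e^{-2s}\mathbf 1_{(0,t-1)}+e^{2-2t}\mathbf 1_{[t-1,t)}$ for $t\ge1$.

The bounds are continuous in $t$, so Theorem 1.1.1 shows that they are sharp.

For the moments we use homogeneity. If $p>2$, then $r^p$ is a positive constant multiple of each of the integrals
$$\int_0^\infty a^{p-3}(r-a)_+^2\,da,\qquad\int_0^\infty a^{p-3}\big(r^2-\min(r,a)^2\big)\,da .$$
If $1<p<2$, it is a positive constant multiple of each of
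$$\int_0^\infty a^{p-3}\big(r^2-(r-a)_+^2\big)\,da,\qquad\int_0^\infty a^{p-3}\min(r,a)^2\,da .$$

Consequently, $\int r^p$ lies between the values given by the two cases of equality in (5.4.1). These cases are $\lambda(s)=2e^{-2s}$ and $\lambda(s)=s^{-1}\mathbf 1_{(0,1/2)}(s)$. Their $p$-th moments are $2^{1-p}\Gamma(p+1)$ and $2^{1-p}p/(p-1)$.

Both functions satisfy (1.1.1). By the pointwise bounds and dominated convergence, the moments of the approximating sets converge to these values. ∎

## 6. List of questions

The results above describe closures, and they concern moduli and real parts. The following questions are not settled here.

1. Let $|\mu|\le\mathbf 1_{\mathbb D}$. Is the complex-valued distribution of $S\mu$ on $\mathbb D$ always that of a function in the unit ball of complex-valued BMO on an interval? In view of Corollary 1.3.3, this is closely related to Morrey's problem for $2\times2$ matrices.
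2. Which pairs of distributions can $|S\mathbf 1_E|$ have on $E$ and on its complement?
3. Which functions satisfying (1.1.1) are equal to some $\lambda_E$, rather than limits of such functions?
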